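\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{statement}{Statement}
\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb E}

\title{Metastable phase decay on a wide spectrum of activities:
kinetic derivation and higher approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A vapor which is suddenly made supersaturated and then left alone condenses
on the foreign centers present in it. The centers with low activation
barriers are used first. The droplets born on them take up the vapor, and
this stops nucleation before the centers with high barriers have their turn.
The problem is to find the boundary activity $w_*$ between the two groups,
the number $N$ of droplets and the course of the supersaturation.

For a wide spectrum of activities Kurasov \cite{K1} reduced this problem to
one algebraic equation. He used five approximations: the nucleation rate is
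quasistationary, only supercritical embryos consume vapor, the barrier is
linear in the supersaturation, the growth rate is constant, and all consuming
droplets are born at the initial moment. The first two are said in
\cite{K1,K2} to be provable, but no proofs or orders of error are given
there. The paper \cite{K2} solves the same linearized equations by
iterations. The frontal size as a variable, the double exponential form of
the exhaustion front and the use of iterations are taken below from these
works. Kinetic equations for active centers in a closed volume were solved
numerically in \cite{Ko}. For homogeneous nucleation there is a formal
asymptotic theory of the decay \cite{FN}, and there are rigorous results on
metastability \cite{P,HY}.

Here none of the five approximations is assumed. We start from the
Becker--D\"oring equations and let the concentration $\delta^3$ of centers
tend to zero. First we prove that, for any spectrum, the condensation
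equations without linearization hold with the error $\delta^{1-o(1)}$
(Statement 1). Then we solve them for a spectrum of large width $\ell$.
The answer is again one algebraic equation. It gives $w_*$ with the error
$O(\ell^{-2})$ and $N$ with the relative error $O(\ell^{-3})$ (Statement 2).
This is one order better than the result of \cite{K1}. In the capillary model
it is also one order better than the \emph{exact} solution of the linearized
equations. Iterations give every higher order (Statement 3).

\bigskip

The process is isothermal, the growth is free molecular, and embryos appear
only on centers. Numbers of particles are measured in units of the density
$n_\infty$ of the saturated vapor. The time unit is the constant $\tau$ of the
growth law. The initial supersaturation $\Phi>0$ is fixed. Droplets need a
time of order $1/\delta$ to take up the vapor, so the barriers which matter
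are of order
$$
L=\ln(1/\delta).
$$

The sorts $s$ of centers are distributed by a probability measure $\mu$.
Let $p_\nu(s,t)$ be the fraction of centers of sort $s$ which carry $\nu\ge0$
molecules. With $z=1+\zeta$, the kinetic equations and the balance are
\begin{gather}
\dot p_\nu=j_{\nu-1}-j_\nu,\qquad
j_\nu=a_\nu(s)\,[\,z p_\nu-k_\nu(s)p_{\nu+1}],\qquad j_{-1}=0,
\label{BD}\\
\zeta(t)=\Phi-\delta^3\int\sum_\nu \nu\,p_\nu(s,t)\,\mu(ds).
\label{bal}
\end{gather}
At $t=0$ all centers are bare. We understand $p_\nu$ as the law of the birth
and death process $\nu(t)$ with these rates. The free energy of an embryo is
$F_\nu=\sum_{j<\nu}\ln(k_j/z)$.

The measure and the positive coefficients $a_\nu,k_\nu$ may depend on
$\delta$. We suppose that for some $Q\ge L$ with $\ln Q=o(L)$ all sorts
satisfy three conditions.
\begin{itemize}
\item[(A)] Large embryos grow in the free molecular regime:
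$$
a_\nu\ge 1/Q,\quad |a_\nu-3\nu^{2/3}|\le Q(\nu+1)^{1/3},\quad
|k_\nu-1|\le Q(\nu+1)^{-1/3}.
$$
\item[(B)] There is at most one barrier: for each $z>1$ the set
$\{\nu:k_\nu>z\}$ is an interval or is empty.
\item[(C)] For each $\zeta>0$ the barrier
$\Delta F=\max_{i\le j}(F_j-F_i)$ is at most $C(\zeta)L$.
\end{itemize}
A solvation well before the barrier is allowed, and so are centers without a
barrier.

We fix an arbitrary $X>0$ and consider $0\le t\le X/\delta$. Put
$\zeta_1=\frac12\Phi\exp(-\Phi^2X^3)$. The positive constants $c,C$ depend
only on $\Phi$, $X$ and the constants in the hypotheses. The symbol $\Ot(y)$
denotes a quantity bounded by $e^{o(L)}y$, uniformly in $s$ and $t$.
Throughout, $\delta$ is small enough.

An embryo is called a droplet once it has reached the size
$K=\lceil Q^9\rceil$. Let $q(s,t)$ be the probability that this has happened
by the time $t$. At a constant $z$ the mean time of passage from $0$ to $\nu$
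is given by the classical formula
\begin{equation}
T_\nu=\sum_{0\le i\le j<\nu}\frac{\exp(F_j-F_i)}{z a_j}.
\label{T}
\end{equation}
The stationary nucleation rate per center is $J(s,\zeta)=1/T_K$. For any
function $\zeta(t)$ define
\begin{gather*}
R(t)=\int_0^t\zeta\,dt',\qquad
\hat q(s,t)=1-\exp\Big(-\int_0^tJ(s,\zeta(t'))\,dt'\Big),\\
B[\zeta](t)=\Phi-3\delta^3\int_0^t(R(t)-R(t'))^2\,\zeta(t')
\int\hat q(s,t')\,\mu(ds)\,dt'.
\end{gather*}
The condensation equations without linearization are
\begin{equation}
\bar\zeta=B[\bar\zeta].
\label{cond}
\end{equation}
We write $\bar q$ for the function $\hat q$ built from $\bar\zeta$.

\begin{statement}
Under (A)--(C), equation (\ref{cond}) has a unique continuous solution on
$[0,X/\delta]$ with values in $[\zeta_1,\Phi]$. For every $\mu$, every
solution of (\ref{BD}), (\ref{bal}) satisfies on this interval
$$
\zeta(t)=\bar\zeta(t)+\Ot(\delta),\qquad
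q(s,t)=\bar q(s,t)+\Ot\Big(\frac1{1+t}\Big).
$$
With probability $1-O(e^{-L^2})$ a droplet born at $t'$ has, for all
$t'\le t\le X/\delta$, the linear size
\begin{equation}
\rho(t)\equiv\nu(t)^{1/3}=R(t)-R(t')+\Ot(1).
\label{grow}
\end{equation}
\end{statement}

The proof has four steps. Let $t_e$ be the smaller of $X/\delta$ and the
first time at which $\zeta=\zeta_1$. We work on $[0,t_e]$.

\medskip
\emph{The first step gives rough bounds.} By (\ref{bal}), $\zeta\le\Phi$.
By (A) the attachment rate is at most $CQ(\nu+1)^{2/3}$ and the detachment
rate is at most $CQ^2(\nu+1)^{2/3}$. Hence $m_2=\E(\nu+1)^2$ obeys
$\dot m_2\le CQm_2^{5/6}$. This gives
\begin{equation}
m_2\le(1+CQt)^6,\qquad
|\dot\zeta|\le C\delta^3Q^2(1+CQt)^2=\Ot(\delta).
\label{rough}
\end{equation}

Each term of (\ref{T}) is a positive multiple of $z^{-(j-i+1)}$. So
$\ln T_K$ is a decreasing convex function of $\ln z$, and
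$0\le-z\partial_z\ln T_\nu\le K$ for $1\le\nu\le K$. Also
$c/Q\le T_K\le QK^2e^{\Delta F}$. Compare the slope of $\ln T_K$ with its
chord between $\zeta_1/2$ and $\zeta_1$. By (C),
\begin{equation}
0<\partial_\zeta\ln J\le CL\qquad(\zeta_1\le\zeta\le\Phi).
\label{sens}
\end{equation}

\medskip
\emph{The second step is the quasistationarity.} We show that the function
$\hat q$ built from the true $\zeta$ satisfies
\begin{equation}
q(s,t)=\hat q(s,t)+\Ot(1/(1+t)).
\label{qs}
\end{equation}
Fix the sort and stop the process at $K$.

Let $z$ be constant at first. Let $m$ be the least $\nu<K$ with $k_\nu>z$,
or $m=K$ if there is none. From any state the mean time to reach $\{m,K\}$ is
at most $\Theta=QK^2$. For $\nu\le m$ this follows from (\ref{T}): $F$ does
not increase on $[0,m]$, so $T_m\le\Theta$. For $m<\nu<K$, the mean time spent
at a site $j$ before leaving $(m,K)$ is largest when the process starts at
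$j$. It then equals $(1/\Sigma_-+1/\Sigma_+)^{-1}$, where
$$
\Sigma_-=\sum_{i=m}^{j-1}\frac{e^{F_i-F_j}}{za_i},\qquad
\Sigma_+=\sum_{i=j}^{K-1}\frac{e^{F_i-F_j}}{za_i}.
$$
By (B), $F$ first rises and then falls on $[m,K]$. So in one of the two sums
all exponents are nonpositive, and this sum is at most $QK$. Summation over
$j$ proves the bound. By repeated use of Markov's inequality, $\{m,K\}$ is
reached before the time $\vartheta=e\Theta\lceil L\rceil$ with probability at
least $1-\delta$.

Put $\phi_\nu=T_\nu/T_K$. The generator of the process sends $\phi$ to the
constant $J$ on $\nu<K$. Moreover $\phi_m\le J\Theta$ and
$|\partial_z\phi_\nu|\le K\phi_\nu$. After a visit to $m<K$ the mean of $\phi$
grows at a rate at most $J$. Thus, from any initial state,
\begin{equation}
\E[\phi_{\nu(\vartheta)};\ \nu(\vartheta)<K]\le 2J\vartheta+\delta .
\label{frozen}
\end{equation}

Return to the true $\zeta(t)$. Write $J_0=J(s,\Phi)\ge J(s,\zeta(t))$,
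$S=1-q$ and
$$
f(t)=\E[\phi_{\nu(t)}(\zeta(t));\ \nu(t)<K].
$$
On $[t-\vartheta,t]$ the rates differ by $\Ot(\delta)$ from those frozen at
$\zeta(t)$, in view of (\ref{rough}). The two processes can therefore be
coupled so that they coincide with probability $1-\Ot(\delta)$. Then
(\ref{frozen}) gives
\begin{equation}
f(t)\le2\vartheta J_0S(t-\vartheta)+\Ot(\delta)\qquad(t\ge\vartheta).
\label{f}
\end{equation}

By (\ref{rough}) and (\ref{sens}) there is a time $t_1$, with
$1/t_1=\Ot(\delta)$, before which $\zeta$ stays above a constant $\zeta'$
with $J(s,\zeta')\ge J_0/2$. Only the attachment rates depend on $\zeta$.
So until $t_1$ our process dominates the one frozen at $\zeta'$, which reaches
$K$ from any state in a mean time at most $2/J_0$. Hence
$S(t)\le e\exp(-cJ_0\min(t,t_1))$ and $J_0S(t)=\Ot(1/t)$. We use (\ref{f})
for $t\ge2\vartheta$ and $f\le1$ before that time, and obtain
$$
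f(t)=\Ot(1/(1+t)).
$$

The function $h=S-f=\E[1-\phi_{\nu(t)}(\zeta(t))]$ has $h(0)=1$ and
$$
\dot h=-JS-\dot\zeta\,\E\,\partial_z\phi=-Jh-(J+\Ot(\delta))f .
$$
Consequently
$$
|h(t)-(1-\hat q(t))|\le\int_0^t
\exp\Big(-\int_{t'}^tJ\Big)\,(J+\Ot(\delta))\,f(t')\,dt'.
$$
The term with $\Ot(\delta)$ contributes $\Ot(\delta)$. Split the other term at
$t_2=\frac12\min(t,t_1)$. The part $t'\ge t_2$ is at most
$\sup_{t'\ge t_2}f$. The part $t'\le t_2$ is at most
$J_0e^{-J_0t_2/2}\int_0^{t_2}f$. Both are $\Ot(1/t)$. This proves (\ref{qs})
for $t\ge1$, and for $t<1$ it is trivial.

\medskip
\emph{The third step is the growth law.} For $\rho\ge Q$, condition (A) gives
the attachment rate $3z\rho^2+O(Q\rho)$ and the detachment rate
$3\rho^2+O(Q\rho)$. The jumps of $\rho$ are
$\pm(3\rho^2)^{-1}(1+O(\rho^{-3}))$. So $\rho$ has the drift
$\zeta+O(Q/\rho)$, and the predictable quadratic variation
$\langle Y\rangle$ of its martingale part $Y$ grows at the rate
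$O(\rho^{-2})$.

Start at the birth time $t'$. Put $r(t)=K^{1/3}+R(t)-R(t')$ and stop when
$\rho\le r/2$. Since $\dot r\ge\zeta_1$, the accumulated error in the drift
is at most $CQL$, and $\langle Y\rangle\le CK^{-1/3}\le1$. The jumps of $Y$
are at most 1, and $e^y-1-y\le y^2$ for $|y|\le1$. Therefore
$\exp(\pm Y-\langle Y\rangle)$ are supermartingales, and $\sup|Y|\le L^2$
with probability at least $1-2e^{1-L^2}$. On this event
$|\rho-r|\le CQ^2<r/2$, so the stop never occurs. This proves (\ref{grow}) on
$[0,t_e]$.

By (\ref{rough}) and the Cauchy--Schwarz inequality the exceptional event
contributes $o(1)$ to $\E\nu$. Embryos which are not droplets contribute at
most $K$. Hence
\begin{align*}
\E\nu(t)&=\int_0^t(R(t)-R(t'))^3\,dq(t')+\Ot((1+t)^2)\\
&=3\int_0^t(R(t)-R(t'))^2\zeta(t')q(t')\,dt'+\Ot((1+t)^2).
\end{align*}
By (\ref{qs}) we may replace $q$ by $\hat q$ with the same error. Then
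(\ref{bal}) becomes
\begin{equation}
\zeta=B[\zeta]+\Ot(\delta).
\label{res}
\end{equation}

\medskip
\emph{The fourth step is the stability of (\ref{cond}).} Use the time
$\xi=\delta t\le X$. Take two functions with values in $[\zeta_1,\Phi]$, and
let $\Delta(\xi)$ be their largest distance on $[0,\xi]$. By (\ref{sens}) the
values of $\ln\int J\,dt$ differ by at most $CL\Delta$. The function
$1-\exp(-e^y)$ has slope less than 1, so the same bound holds for $\hat q$.
The values of $B$ then differ by at most
$$
C\int_0^\xi[1+L(\xi-\xi')^2]\,\Delta(\xi')\,d\xi'.
$$
In the norm $\sup e^{-\lambda\xi}|\cdot|$ the Lipschitz constant of $B$ is
thus at most $C(\lambda^{-1}+2L\lambda^{-3})$. It is below $1/2$ when
$\lambda$ is a large constant multiple of $L^{1/3}$.

Truncate the argument of $B$ to $[\zeta_1,\Phi]$. The resulting contraction
has a unique fixed point $\bar\zeta\le\Phi$. While the truncation is inactive,
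differentiation gives $-d\bar\zeta/d\xi\le3\Phi^2\xi^2\bar\zeta$. So
$\bar\zeta\ge2\zeta_1$, and the truncation never acts. From (\ref{res}),
$$
|\zeta-\bar\zeta|\le 2e^{\lambda X}\Ot(\delta)=\Ot(\delta),
$$
because $\lambda=o(L)$. In particular $t_e=X/\delta$ and
$\hat q-\bar q=\Ot(\delta)$. Together with (\ref{qs}) this proves Statement 1.

\bigskip

We turn to a wide spectrum. Define the activity, the sensitivity and the
integral spectrum by
$$
w(s)=-\ln J(s,\Phi),\quad
\Gamma(s)=\Phi\,\partial_\zeta\ln J(s,\Phi),\quad
M(w)=\mu\{s:w(s)\le w\}.
$$
As in \cite{K1}, a larger $w$ means a higher barrier. The boundary activity
will lie near $\bar w=L-\frac13\ln L$. We call the interval
$|w-\bar w|\le\ell$ the window. Its half-width $\ell\le L$ tends to infinity,
arbitrarily slowly. The last hypothesis is the following.
\begin{itemize}
\item[(W)] In and above the window $\Gamma(s)\ge cL$. In the window the rate
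depends on the sort only through $w$, as $J=e^{-W(w,\zeta)}$. There
$M\ge c$, $|M^{(j)}|\le C\ell^{-j}$ for $j=1,2,3$, and
$$
|\partial_w^i\partial_\zeta^jW|\le CL\ell^{-i}
\qquad(j\ge1,\ i+j\le3,\ \Phi/2\le\zeta\le\Phi).
$$
\end{itemize}
No regularity of the spectrum is needed outside the window.

Three small parameters enter the answer:
$$
\kappa=\frac{M'}{M},\qquad
\beta=\frac1\Gamma\frac{d\Gamma}{dw},\qquad
\alpha=\frac{W_{\zeta\zeta}}{W_\zeta^2}\Big|_{\zeta=\Phi}.
$$
The first two are $O(1/\ell)$, and $\alpha$ and $1/\Gamma$ are $O(1/L)$.
We also need the universal quantities
\begin{gather}
U(x)=\int_0^xe^{-y^3}dy,\qquad u=U(\infty)=0.8929\ldots,\notag\\
D=\frac9u\int_0^\infty e^{-x^3}\int_0^x(x-y)^2\ln\frac u{U(y)}\,dy\,dx,
\label{D}\\
g_1(x)=3\int_0^x(x-y)^2\Big[D-\ln\frac u{U(y)}\Big]dy,\notag\\
c_1=\gamma+\ln\ln2=0.2107\ldots,\qquad d=D-c_1.\notag
\end{gather}
Here $\gamma$ is Euler's constant. We show below that $1.567<d<1.571$.

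The boundary activity $w_*$ is defined by the algebraic equation
\begin{equation}
\boxed{\
\frac{u\,e^{-w_*}}{[\Phi^2\delta^3\,\Gamma(w_*)\,M(w_*-d)]^{1/3}}
\Big(1+\frac1{3\Gamma(w_*)}-\frac{2\alpha(w_*)}9\Big)=\ln2 .\ }
\label{main}
\end{equation}
As a function of $w_*$, the logarithm of the left side is $\bar w-w_*+O(1)$
and has the derivative $-1+O(1/\ell)$. So there is exactly one root with
$|w_*-\bar w|\le\ell/2$, and $w_*=\bar w+O(1)$. From now on
$M,M',M'',\Gamma,\kappa,\beta,\alpha$ without an argument are taken at $w_*$.
The time scale of nucleation is
$$
t_*=[\Phi^2\delta^3\,\Gamma\,M(w_*-d)]^{-1/3}.
$$

\begin{statement}
Under (A)--(C) and (W), every solution of (\ref{BD}), (\ref{bal}) has the
following properties. At $t=X/\delta$, uniformly over all sorts,
\begin{equation}
q=1-\exp\big(-\ln2\;e^{-(1+\beta/3)(w-w_*)}\big)+O(\ell^{-2}).
\label{front}
\end{equation}
The number of droplets $N=\delta^3\int q\,d\mu$ at this time is
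\begin{equation}
N=\delta^3\Big[M+c_1\Big(1-\frac\beta3\Big)M'
+\Big(\frac{c_1^2}2+\frac{\pi^2}{12}\Big)M''+O(\ell^{-3})\Big].
\label{N}
\end{equation}
For fixed $x>0$, the fraction of these droplets with $\rho<R(t)-\Phi t_*x$ is
\begin{equation}
\kappa\ln\frac u{U(x)}+O(\ell^{-2}).
\label{sizes}
\end{equation}
For all $t\le X/\delta$, with $x=R(t)/(\Phi t_*)$,
\begin{equation}
\zeta=\frac{dR}{dt}=\Phi\Big[1-\frac{x^3+\kappa g_1(x)}\Gamma\Big]
+O\Big(\frac{(1+x)^3}{L\ell^2}\Big).
\label{zeta}
\end{equation}
\end{statement}

Since $x^3\le CL$, the error in (\ref{zeta}) is $O(\ell^{-2})$ even after most
of the vapor excess has been consumed.

By Statement 1 it is enough to prove these formulas for the solution of
(\ref{cond}). Indeed, $\zeta$, $x$ and the values of $q$ at fixed $x>0$ or at
$t=X/\delta$ change only by $\Ot(\delta)$, which is smaller than any power of
$1/L$.

\medskip
\emph{We first pass to the frontal variable.} For the solution of
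(\ref{cond}) put
$$
x=\frac R{\Phi t_*},\quad g=\Gamma\Big(1-\frac\zeta\Phi\Big),\quad
v=w(s)-w_*,\quad
\Psi(s,g)=\ln\frac{J(s,\Phi)}{J(s,\zeta)}+\ln\frac\zeta\Phi .
$$
Then $\bar q=1-e^{-H}$, and (\ref{cond}) takes the exact form
\begin{gather}
H(s,x)=Ae^{-v}\int_0^xe^{-\Psi(s,g(y))}dy,\qquad
n(x)=\frac{\int(1-e^{-H(s,x)})\,\mu(ds)}{M(w_*-d)},\label{H}\\
g(x)=3\int_0^x(x-y)^2n(y)\,dy\equiv(Pg)(x).\label{P}
\end{gather}
Here $A=t_*e^{-w_*}=(\ln2/u)(1+O(1/L))$.

By (\ref{sens}), $|\Psi_g|\le C$ for all sorts. In and above the window
$\Psi_g\ge c$. Indeed, by the convexity of $\ln T_K$, the quantity
$z\partial_z\ln J$ does not decrease when $z$ falls. For $\zeta<\zeta_1$ we
redefine $\Psi$ by continuing it with $\Psi_g=1$. Then (\ref{P}) is a
Lipschitz Volterra equation on the whole half-line, and its solution is
unchanged for $t\le X/\delta$.

Put $\hat x=\min(x,1)$ and $\Lambda=1+|\ln\hat x|$. Since $n\le C$, we always
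have $0\le Pg\le Cx^3$. If $0\le g\le Cx^3$, then $H\ge ce^{-v}\hat x$. The
sorts with $v\le0$ then give $n\ge c\hat x$, so $Pg\ge cx^3$ for $x\ge1$.
Thus the solution of (\ref{P}), and also every iterate $P^kx^3$, satisfies
\begin{equation}
cx^3-C\le g\le Cx^3,\qquad ce^{-v}\hat x\le H\le Ce^{-v}\hat x .
\label{bounds}
\end{equation}
The upper bound for $H$ is asserted only in and above the window.

We shall use three consequences of (\ref{bounds}) and (W).

(i) Above the window $1-e^{-H}=O(e^{-\ell})$. Below it
$e^{-H}\le\exp(-ce^\ell\hat x)$. Both bounds are $O((\Lambda/\ell)^j)$ for
every $j$, as one sees by taking separately $|\ln\hat x|\le\ell/2$ and
$|\ln\hat x|>\ell/2$. The same holds if $H$ is replaced by any function
comparable to $e^{-v}\hat x$.

(ii) Let two functions $H$ satisfy (\ref{bounds}) in the window, and let their
logarithms differ by at most $\varepsilon(1+|v|)^p$. Then the values of
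$e^{-H}$ differ by at most
$$
C\varepsilon(1+|v|)^p\,e^{-v}\hat x\,\exp(-ce^{-v}\hat x).
$$
This is $O(\varepsilon\Lambda^p)$. Since $M'\le C/\ell$, its $\mu$-integral
over the window is $O(\varepsilon\Lambda^p/\ell)$. So integration over the
spectrum gains a factor $1/\ell$.

(iii) The function $\chi(v)=1-\exp(-\ln2\,e^{-v})$ is the probability that
$V>v$, where $V$ has the Gumbel law with mean $c_1$ and variance $\pi^2/6$.
For $\lambda>0$ and real $b$,
\begin{equation}
\int\chi(\lambda(v-b))\,d\mu=\E\,M(w_*+b+V/\lambda).
\label{gum}
\end{equation}
For $j\le2$, $M(w_*+v)$ differs from its Taylor polynomial of degree $j$ by
at most $C(|v|/\ell)^{j+1}$. This holds for all real $v$: in the window by
(W), and outside it because $0\le M\le1$.

\medskip
\emph{Now we compute the successive orders.} By (\ref{bounds}) and (i), up to
$O(\Lambda/\ell)$ the numerator of $n$ lies between two integrals (\ref{gum})
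with $\lambda=1$ and $b=\ln\hat x\pm C$. So $n=1+O(\Lambda/\ell)$, and
\begin{equation}
g=x^3+O((1+x)^3/\ell).
\label{g0}
\end{equation}
This is the monodisperse approximation, now with its error.

In the window Taylor's formula and (W) give
\begin{equation}
\Psi=g+\beta vg+\frac\alpha2g^2-\frac g\Gamma
+O\big(\ell^{-2}(1+|v|+g)^3\big)
\label{Psi}
\end{equation}
for $g\le\Gamma/2$. For larger $g$ the remainder dominates all the other
terms, so (\ref{Psi}) holds for all $g\ge0$. Both $y^3$ and $\Psi(s,g(y))$
are at least $cy^3-C$. Hence
\begin{equation}
e^{-\Psi}=e^{-y^3}+O(e^{-cy^3}|\Psi-y^3|)
=e^{-y^3}[1-(\Psi-y^3)]+O(e^{-cy^3}(\Psi-y^3)^2).
\label{exp}
\end{equation}

By (\ref{g0}) and (\ref{Psi}), $\Psi-y^3=O(\ell^{-1}(1+|v|)^3(1+y)^9)$. The
first form of (\ref{exp}), together with (\ref{bounds}), gives
$$
\ln H=\ln\ln2-v+\ln\frac{U(x)}u+O(\ell^{-1}(1+|v|)^3).
$$
We apply (i), (ii) and (\ref{gum}) with $\lambda=1$, $b=\ln(U/u)$, and divide
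by $M(w_*-d)=M(1-d\kappa)+O(\ell^{-2})$. Since $d+c_1=D$, the result is
\begin{equation}
n(x)=1+\kappa\Big[D-\ln\frac u{U(x)}\Big]+O(\Lambda^3/\ell^2).
\label{n1}
\end{equation}
Substitution into (\ref{P}) yields
\begin{equation}
g=x^3+\kappa g_1(x)+O((1+x)^3/\ell^2),
\label{g1}
\end{equation}
which is (\ref{zeta}).

With (\ref{g1}) in place of (\ref{g0}) we have
$$
\Psi-y^3=\kappa g_1(y)+\beta vy^3+\frac\alpha2y^6-\frac{y^3}\Gamma
+O\big(\ell^{-2}(1+|v|)^3(1+y)^9\big).
$$
Under the weight $e^{-y^3}/u$ the means of $y^3$ and $y^6$ are $1/3$ and
$4/9$. The mean of $g_1$ is zero by (\ref{D}); the shift $d$ was chosen for
this purpose. The second form of (\ref{exp}) gives
$$
H(s,\infty)=Aue^{-v}\Big[1-\frac{\beta v}3-\frac{2\alpha}9+\frac1{3\Gamma}
+O(\ell^{-2}(1+|v|)^6)\Big].
$$
By (\ref{bounds}) the bracket lies between two positive constants. We take
logarithms and use (\ref{main}):
$$
\ln H(s,\infty)=\ln\ln2-(1+\beta/3)v+O(\ell^{-2}(1+|v|)^6).
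$$
In the window $\beta v$ is bounded, so (ii) applies. Outside the window both
$1-e^{-H(s,\infty)}$ and $\chi((1+\beta/3)v)$ are within $O(e^{-\ell/2})$ of
the same value, 0 or 1. This proves (\ref{front}) at $x=\infty$. By
(\ref{gum}) it also gives
$$
N/\delta^3=\E\,M\Big(w_*+\frac V{1+\beta/3}\Big)+O(\ell^{-3}).
$$
The Taylor expansion of degree two is (\ref{N}).

At $t=X/\delta$ we have $x\ge cL^{1/3}$. In and above the window $H(s,x)$ then
differs from $H(s,\infty)$ by the factor $1+O(e^{-cL})$, and below the window
(i) applies. So (\ref{front}) and (\ref{N}) hold at this time. Finally, by
(\ref{grow}), the droplets counted in (\ref{sizes}) are those born after $x$,
up to a shift $\Ot(\delta)$ of $x$. Their fraction is $1-n(x)/n(\infty)$, and
(\ref{n1}) gives (\ref{sizes}). Statement 2 is proved.

\medskip
\emph{It remains to evaluate $d$.} The weight $(9/u)e^{-x^3}(x-y)^2$ in
(\ref{D}) is a probability density on $0<y<x$. Under it $x^3$ has the gamma
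law with index $4/3$, and $b=y/x$ is independent of $x$ with the density
$3(1-b)^2$. Therefore
$$
\E\ln y=\tfrac13\psi(\tfrac43)-\tfrac{11}6,\qquad
\E y^3=\tfrac1{15},\qquad \E y^6=\tfrac1{27},
$$
where $\psi(\frac43)=3-\gamma-\frac\pi{2\sqrt3}-\frac32\ln3$ is the value of
the digamma function. So $\ln u-\E\ln y=1.7641\ldots$. Next,
$U(y)/y=\int_0^1e^{-y^3\xi^3}d\xi$. Jensen's inequality and Taylor's formula
give $y^3/4-y^6/14\le\ln(y/U(y))\le y^3/4$. Hence
$$
\tfrac1{60}-\tfrac1{378}\le D-(\ln u-\E\ln y)\le\tfrac1{60}.
$$
Thus $1.778<D<1.781$ and $1.567<d<1.571$.

\bigskip

The gain of $1/\ell$ in (ii) can be repeated any number of times.

\begin{statement}
Under the same hypotheses, fix $k\ge0$ and calculate $H(s,\infty)$ from
(\ref{H}) with $g$ replaced by $P^kx^3$. Then at $t=X/\delta$
$$
q=1-e^{-H(s,\infty)}+O(\ell^{-k-1}),\qquad
N=\delta^3\Big[\int(1-e^{-H(s,\infty)})\,d\mu+O(\ell^{-k-2})\Big],
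$$
with constants depending on $k$.
\end{statement}

To prove this, take two functions satisfying (\ref{bounds}), and let
$\Delta(x)$ be their largest distance on $[0,x]$. Since $|\Psi_g|\le C$, the
values of $\ln H$ differ by at most $C\Delta(x)$ for all sorts. In the window
we use (ii). Above it $He^{-H}\le Ce^{-\ell}$. Below it
$He^{-H}\le\min(1,1/H)$. So the values of $n$ differ by at most
$$
C\,[\ell^{-1}+\min(1,e^{-\ell}/\hat x)]\,\Delta(x).
$$
The integral of the bracket over $[0,x]$ is at most $C(1+x)/\ell$. Hence the
images under $P$ differ by at most $C(1+x)^3\Delta(x)/\ell$. Starting from
(\ref{g0}), we get by induction
$$
|g-P^kx^3|\le[C(1+x)^3/\ell]^{k+1}.
$$
In the window the error of $\ln H(s,\infty)$ is at most the integral of this
bound against $Ce^{-cx^3}$, which is $O(\ell^{-k-1})$. Properties (i), (ii)
and Statement 1 finish the proof.

\bigskip

We can now find the errors of the earlier description. The equation of
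\cite{K1} is (\ref{main}) without the factor in round brackets, with
$M(w_*+b)$, $b=2$, in place of $M(w_*-d)$, and with $u$ rounded to $0.9$.
Even with the exact $u$, and with $\Gamma$ taken at the boundary, its root is
$$
w_*-\frac{(b+d)\kappa}3-\frac1{3\Gamma}+\frac{2\alpha}9+O(\ell^{-2}).
$$
In general this is an error of order $1/\ell$, and it causes a relative error
of order $\ell^{-2}$ in $N$. The only cut-off which removes the term with
$\kappa$ is $b=-d\approx-1.57$.

The other two terms are already lost in the linearized equations of
\cite{K1,K2}. Those equations are (\ref{H}), (\ref{P}) with $\Psi=g$, or with
$\Psi=g\,\Gamma(s)/\Gamma$ if the dependence of the sensitivity on the sort is
kept. Our proof applies to them with the terms $\alpha g^2/2$ and $-g/\Gamma$
deleted from (\ref{Psi}). So their exact solution puts the half-exhausted
centers at
\begin{equation}
w_*-\frac1{3\Gamma}+\frac{2\alpha}9+O(\ell^{-2}).
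\label{lin}
\end{equation}

The capillary model satisfies all our hypotheses and shows that this loss
really occurs. Take
$$
a_\nu=3(\nu+1)^{2/3},\qquad F_\nu=\sigma\nu^{2/3}-\nu\ln z,\qquad
\sigma^3=\tfrac{27}4\,sL\ln^2(1+\Phi).
$$
Here $sL$ is the initial barrier. Let $s\ge0$ have a fixed distribution with
bounded support and with a smooth positive density near $s=1$. The sequence
$k_\nu$ is nonincreasing, and $0\le\ln k_\nu\le\sigma(\nu+1)^{-1/3}$. So
(A)--(C) hold with $Q=e^{\sqrt L}$.

For $s\le1/2$ we have $w\le L/2+o(L)$. For $s\ge1/2$, $F_j/L$ is a concave
function of $j/L$ with a nondegenerate maximum. In (\ref{T}) with $\nu=K$, the
terms with $j/L$ away from this maximum and the terms with $i\ge1$ have the
relative weight $O(e^{-cL^{1/3}})$. This remains true after any fixed number
of differentiations in $s$ and $\zeta$. The remaining peak has the width
$L^{1/2}$, so by the Euler--Maclaurin formula its sum equals the integral up
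to any power of $1/L$. Laplace's method then gives
$$
-\ln J=sL\,\frac{\ln^2(1+\Phi)}{\ln^2z}-\frac16\ln L+O(1),
$$
where the last term has bounded derivatives in $s$ and $\zeta$. Hence (W)
holds with $\ell=cL$, and $M'$ is of exact order $1/L$. Differentiation gives
$$
\frac1{3\Gamma}-\frac{2\alpha}9
=-\frac{6-(1+3/\Phi)\ln(1+\Phi)+o(1)}{18L}.
$$
The numerator is positive, for instance, for all $\Phi\le10$. By (\ref{lin}),
the exact solution of the linearized equations is then wrong in $w_*$ at the
order $1/L$ and in $N$ at the relative order $1/L^2$. The errors of
(\ref{main}) and (\ref{N}) are $O(L^{-2})$ and $O(L^{-3})$.

\bigskip

In the opposite case of a narrow spectrum, (W) fails, but Statement 1 does not
use it. It therefore also justifies (\ref{cond}) for identical centers and for
several discrete sorts. It covers the consumption of vapor whenever a finite
share of the centers is used in a time of order $1/\delta$. Weaker centers and
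the later Ostwald ripening need longer times and are not treated here. All the
estimates are asymptotic, and the constants in the remainders have not been
computed.

\end{document}
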